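\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathscr{H}^d}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\CD}{C_\delta}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Wasserstein Distance and Bi-Lipschitz Pieces of Doubling Measures:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
For a doubling measure $\mu$ in $\R^n$, let $\alpha_d(x,r)$ be the normalized
Wasserstein distance in $B(x,r)$ from $\mu$ to the flat measures of dimension $d$.
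Azzam, David and Toro proved that if $\int \alpha_d(x,r)\frac{dr}{r}$ is bounded on
average in a ball, then most of the mass of the ball lies on a bi-Lipschitz copy of
a subset of $\R^d$, on which $\mu$ is comparable to Hausdorff measure. We give a
short and elementary proof of this theorem, with an explicit constant. It needs no
estimate of the angles between approximating planes, no Christ cubes, no
construction of Lipschitz graphs, and no packing estimate. The same lemmas also
give their decomposition into rectifiable sets of different dimensions.

\medskip\noindent{\bf Key words.}
Doubling measures, Wasserstein distance, bi-Lipschitz embeddings, rectifiability.

\tableofcontents

\section{Introduction}

\subsection{Statement of Results}

This paper is about how closeness to flat measures, at all scales, forces a measure
to be rectifiable. Tolsa \cite{Tolsa} introduced the $\alpha$-numbers to measure
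this closeness, and characterized uniform rectifiability with them in the Ahlfors
regular case. Azzam, David and Toro \cite{ADT} then treated doubling measures, whose
growth is not known in advance. Our purpose is to give a much simpler proof of their
main theorem.

Throughout, $\mu$ is a Radon measure on $\R^n$ with support $\Sigma$, balls are
open, and $\mu$ is \emph{doubling}:
\begin{equation}\label{doubling}
\mu(B(x,2r))\le \CD\,\mu(B(x,r))\quad\text{for $x\in\Sigma$ and $r>0$.}
\end{equation}
Hausdorff measure $\Hd$ is normalized to give mass $1$ to the unit ball of $\R^d$.

\begin{definition}\label{def}
Let $d\in\{0,\dots,n\}$, $x\in\Sigma$ and $r>0$. For an affine $d$-plane $W$ that
meets $B(x,r/2)$, put $c_W=\mu(B(x,r))/\Hd(W\cap B(x,r))$. Then
\[
\alpha_d(x,r)=\inf_W\,\sup_\psi\ \frac{1}{r\mu(B(x,r))}
\Big|\int\psi\,d\mu-c_W\int_W\psi\,d\Hd\Big|,
\]
where $\psi$ ranges over the $1$-Lipschitz functions that vanish outside $B(x,r)$.
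\end{definition}

These are the numbers of \cite[Definition 1.3]{ADT}, written without rescaling to
the unit ball. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.6]{ADT}}]\label{main}
Let $d\in\{1,\dots,n\}$, $C_1>0$ and $0<\gamma<1$. There is a constant
$L=L(n,d,\CD,C_1,\gamma)$ with the following property. Suppose that $\mu$ satisfies
\eqref{doubling}, that $B=B(x_0,r_0)$ is centered on $\Sigma$, and that
\begin{equation}\label{hyp}
\int_B\int_0^{2r_0}\alpha_d(x,r)\,\frac{dr}{r}\,d\mu(x)\le C_1\mu(B).
\end{equation}
Then some Borel set $A\subset B$ with $\mu(B\sm A)\le\gamma\mu(B)$ admits an
$L$-bi-Lipschitz map into $\R^d$, and
\begin{equation}\label{comparable}
L^{-1}\frac{\Hd(X)}{r_0^d}\le\frac{\mu(X)}{\mu(B)}\le L\,\frac{\Hd(X)}{r_0^d}
\quad\text{for all Borel sets $X\subset A$.}
\end{equation}
In particular, $\mu$ and $\Hd$ have the same null sets in $A$.
\end{theorem}

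In \cite{ADT} the outer integral in \eqref{hyp} is over $2B$, so the hypothesis here
is slightly weaker. Our proof gives
\begin{equation}\label{explicit}
L\le (M/\gamma)^{CM},\quad\text{where $M=7+2C_1/\gamma$ and $C=C(n,\CD)$.}
\end{equation}

The original proof is the only one that we know of. It first compares the
approximating planes and the densities of different balls. Then, following David and
Semmes \cite{DS}, it groups the cubes of Christ \cite{Christ} into stopping time
regions, builds a Lipschitz graph for each region, proves a packing estimate for the
regions, and assembles the projections into one map. The last step of this scheme is
also used in metric spaces in \cite[Section 9]{BHS}. Later work on doubling measures
went in another direction: Orponen \cite{Orponen}, on the line, and Azzam, Tolsa and
Toro \cite{ATT}, in general, obtained qualitative rectifiability from the
integrability of $\alpha_d^2$.

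Our lemmas also give the pointwise theorem of \cite{ADT}, in which the dimension is
not prescribed. Put $\alpha=\min_{0\le d\le n}\alpha_d$ and
$\mu_{x,r}(X)=\mu(x+rX)/\mu(B(x,r))$. A \emph{tangent measure} at $x$ is a weak
limit of measures $a_j\mu_{x,r_j}$ with $a_j\ge0$ and $r_j\to0$.

\begin{theorem}[{\cite[Theorem 1.5]{ADT}}]\label{decomp}
The set $\Sigma_0$ of points $x\in\Sigma$ with
$\int_0^1\alpha(x,r)\frac{dr}r<\infty$ is a disjoint union of Borel sets
$\Sigma_0(d)$, $0\le d\le n$, such that:
\begin{enumerate}
\item $\Sigma_0(0)$ is the (at most countable) set of atoms of $\mu$, and each atom
is isolated in $\Sigma$.
\item For $d\ge1$ and $x\in\Sigma_0(d)$, the density
$\theta_d(x)=\lim_{r\to0}r^{-d}\mu(B(x,r))$ exists in $(0,\infty)$.
\item For such $x$ there is a vector $d$-plane $V$ such that $\mu_{x,r}$ tends weakly
to $\Hd|_V$ as $r\to0$, the tangent measures at $x$ are the $c\Hd|_V$ with $c\ge0$,
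and $\dist(y-x,V)=o(|y-x|)$ as $y\to x$ in $\Sigma$.
\item For $d\ge1$ and $k\in\mathbb Z$, the set
$\{x\in\Sigma_0(d):2^k\le\theta_d(x)<2^{k+1}\}$ is $d$-rectifiable and has locally
finite $\Hd$-measure, and $\mu=\theta_d\Hd$ on it.
\end{enumerate}
\end{theorem}

We do not revisit the two small constant results, Theorems 1.7 and 1.8 of \cite{ADT}.

\subsection{Outline}

In Section \ref{prelim} we average the blow-ups of $\mu$ over their base point. The
average is attached to a ball without any choice of plane, and $\alpha_d$ bounds its
change from one scale to the next. A single telescoping sum then controls both the
density of $\mu$ and the directions of the chords of $\Sigma$.

Section \ref{proofmain} proves Theorem \ref{main} by induction on the size of
$\int\alpha_d\frac{dr}r$. An orthogonal projection is bi-Lipschitz until it meets a
steep chord, and every point near such a chord has used up a fixed amount of its
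integral. So the induction hypothesis applies to small pieces near the steep chords,
and we insert their embeddings by perturbing the projection. The only outside result
that we need is the elementary comparison \eqref{density}. Section \ref{proofdecomp}
proves Theorem \ref{decomp}, and is not needed for Theorem \ref{main}.

Several ingredients are borrowed. Inequality \eqref{beta} is Tolsa's
\cite[Lemma 3.2]{Tolsa}. Our averaging replaces the selection of a good base point
in \cite[Section 2.4]{ADT}; smoothed density ratios appear in \cite{CGLT}. The
function $\rho$ of Section \ref{proofmain} is a relative of the stopping distance of
\cite{DS}, and the idea of shrinking pieces and placing them in a projected picture
comes from \cite[Section 16]{DS}. Gluing embeddings over Whitney cubes, with a greedy
treatment of neighbors, is close to the work of Seo \cite{Seo}, which builds on
Assouad \cite{Assouad}. There the dimension of the target grows; we keep it equal to
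$d$ by discarding a small set. Randomly shifted grids are a standard way to make such
a set small \cite{NTV,LN}. Finally, the induction is a pointwise form of the
extrapolation of Carleson measures \cite{LM}, which is applied to big pieces in
\cite{BHHLN}.

\section{Preliminary Results}\label{prelim}

\subsection{Notation}

The letter $C$ denotes positive constants that depend only on $n$ and $\CD$, and
$a\approx b$ means $C^{-1}b\le a\le Cb$. We fix $d\in\{0,\dots,n\}$.

The test functions in Definition \ref{def} are bounded by $r$, so $\alpha_d\le2$.
After rescaling to the unit ball, the planes and the test functions may be taken in
fixed countable families, so $\alpha_d$ is a Borel function. We write
\[
J(x,R)=\int_0^R\alpha_d(x,r)\,\frac{dr}r .
\]
Given $x\in\Sigma$ and $r>0$, take a limit of a minimizing sequence of planes in
Definition \ref{def}. This gives a $d$-plane $W$ that meets $\overline B(x,r/2)$ and
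a number $0<c\le 2^dr^{-d}\mu(B(x,r))$ such that
\begin{equation}\label{test}
\Big|\int\psi\,d\mu-c\int_W\psi\,d\Hd\Big|\le r\mu(B(x,r))\,\alpha_d(x,r)
\end{equation}
whenever $\psi$ is $1$-Lipschitz and vanishes outside $B(x,r)$. We call $V$ the
vector plane parallel to $W$.

We shall use the following consequence of the basic covering theorems
\cite[Theorem 6.9]{Mattila}. If $X$ is a Borel set, $0<a\le b<\infty$, and
$a\le\limsup_{r\to0}r^{-d}\mu(B(x,r))\le b$ for all $x\in X$, then
\begin{equation}\label{density}
a\,\Hd(X)\le\mu(X)\le 2^db\,\Hd(X).
\end{equation}

\subsection{The $\alpha$-numbers control averaged blow-ups}

Let $\cL$ be the set of $1$-Lipschitz functions that vanish outside $B(0,1)$. It
contains $\varphi_0(u)=(1-|u|)_+$, and $|\varphi|\le\varphi_0$ for all
$\varphi\in\cL$. For a ball $D$ of radius $t$ centered on $\Sigma$, and
$\varphi\in\cL$, define
\[
\Lambda_D(\varphi)=\frac{t^{-d}}{\mu(D)}\int_D\int_{\R^n}
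\varphi\Big(\frac{w-z}{t}\Big)\,d\mu(w)\,d\mu(z),
\]
and put $\Theta(D)=\Lambda_D(\varphi_0)$ and $\lambda_D=\Lambda_D/\Theta(D)$. Thus
$|\lambda_D(\varphi)|\le1$. For $\varphi=\varphi_0$, the inner integral lies between
$\frac12\mu(B(z,t/2))$ and $\mu(B(z,t))$, so \eqref{doubling} gives
\begin{equation}\label{theta}
\Theta(D)\approx t^{-d}\mu(D).
\end{equation}
We say that $D$ is \emph{attached} to $(x,r)$ if $D\subset B(x,r/2)$ and $t\ge r/16$.
In this case $\mu(D)\approx\mu(B(x,r))$ and $\Theta(D)\approx r^{-d}\mu(B(x,r))$.

\begin{lemma}\label{average}
Let $x\in\Sigma$ and $r>0$, and let $c$ and $V$ be as above. If $D$ is attached to
$(x,r)$, then
\[
\Big|\Lambda_D(\varphi)-c\int_V\varphi\,d\Hd\Big|\le C\alpha_d(x,r)\,\Theta(D)
\quad\text{for all $\varphi\in\cL$.}
\]
\end{lemma}

\begin{proof}
The function $\psi(z)=\min\{\dist(z,W),(r-|z-x|)_+\}$ vanishes on $W$, and is at
least $\frac12\dist(z,W)$ on $B(x,r/2)$. So \eqref{test} yields
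\begin{equation}\label{beta}
\int_{B(x,r/2)}\dist(z,W)\,d\mu(z)\le 2r\mu(B(x,r))\,\alpha_d(x,r).
\end{equation}
Next let $z\in D$, and write $(W-z)/t=V+b$ with $b\perp V$, so that
$|b|=\dist(z,W)/t$. Since $B(z,t)\subset B(x,r)$, we may apply \eqref{test} to
$\psi(w)=t\varphi((w-z)/t)$. This gives
\[
\Big|t^{-d}\int\varphi\Big(\frac{w-z}t\Big)d\mu(w)-c\int_V\varphi(v+b)\,d\Hd(v)\Big|
\le C\alpha_d(x,r)\,\Theta(D).
\]
Both $\varphi(v+b)$ and $\varphi(v)$ vanish when $v\in V$ and $|v|\ge1$. Replacing
the first by the second therefore costs at most
$c|b|\le C\Theta(D)\dist(z,W)/r$. Now average over $z\in D$ and use \eqref{beta}.
\end{proof}

For two balls centered on $\Sigma$, put
\[
\Delta(D,D')=\Big|\log\frac{\Theta(D)}{\Theta(D')}\Big|
+\sup_{\varphi\in\cL}|\lambda_D(\varphi)-\lambda_{D'}(\varphi)|.
\]
This quantity satisfies the triangle inequality.

\begin{lemma}\label{telescope}
Let $x\in\Sigma$. If $D$ and $D'$ are attached to $(x,r)$, then
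\begin{equation}\label{onestep}
\Delta(D,D')\le C\alpha_d(x,r).
\end{equation}
If $0<s\le t$, $y\in\Sigma$ and $|y-x|\le t$, then
\begin{equation}\label{chain}
\Delta\big(B(x,s),B(y,t)\big)\le C\int_{4s}^{8t}\alpha_d(x,r)\,\frac{dr}r .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Theta(D)\approx\Theta(D')$, and Lemma \ref{average} compares $\Lambda_D$
and $\Lambda_{D'}$ with the same flat measure. Hence
$|\Lambda_D(\varphi)-\Lambda_{D'}(\varphi)|\le C\alpha_d(x,r)\Theta(D)$. The case
$\varphi=\varphi_0$ bounds the logarithm, and \eqref{onestep} follows because
\[
\lambda_D-\lambda_{D'}=\frac{\Lambda_D-\Lambda_{D'}}{\Theta(D)}
+\frac{\Theta(D')-\Theta(D)}{\Theta(D)}\,\lambda_{D'} .
\]
For \eqref{chain}, put $t_j=2^{-j}t$ and let $k\ge0$ satisfy $t_{k+1}<s\le t_k$. Set
$D_0=B(y,t)$, $D_j=B(x,t_j)$ for $1\le j\le k$, and $D_{k+1}=B(x,s)$. For
$0\le j\le k$, both $D_j$ and $D_{j+1}$ are attached to $(x,r)$ whenever
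$4t_j\le r\le 8t_j$. Integrate \eqref{onestep} over this interval against $dr/r$,
and sum over $j$.
\end{proof}

\subsection{The $\alpha$-numbers detect steep chords}

Let $\pi$ be the orthogonal projection onto a vector $d$-plane $P$. We call a pair of
points $(y,y')$ \emph{steep} if $|\pi(y-y')|<\frac12|y-y'|$.

\begin{lemma}\label{steep}
There is $\varepsilon=\varepsilon(n,\CD)\in(0,1)$ with the following property. Let
$R>0$, and let $F\subset\Sigma$ be nonempty, with $\diam F\le R/32$. Then $P$ can be
chosen so that for every steep pair $(y,y')$ in $F$, with $h=|y-y'|$,
\[
\int_{16h}^R\alpha_d(x,r)\,\frac{dr}r\ge\varepsilon
\quad\text{for all $x\in F$ with $|x-y|\le2h$.}
\]
\end{lemma}

\begin{proof}
Fix a ball $D_0$ of radius $R/8$ centered on $F$. For each vector $d$-plane $P$, the
function $\varphi_P=\min\{\varphi_0,\dist(\cdot,P)\}$ lies in $\cL$. By compactness
we can choose $P$ to minimize $\lambda_{D_0}(\varphi_P)$.

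Let $x,y,y',h$ be as in the statement. For $R/2\le r\le R$, the ball $D_0$ is
attached to $(x,r)$. If $V$ is the plane associated with $(x,r)$, then $\varphi_V$
vanishes on $V$, and Lemma \ref{average} gives
\[
\lambda_{D_0}(\varphi_P)\le\lambda_{D_0}(\varphi_V)\le C\alpha_d(x,r).
\]
Integrate this over $[R/2,R]$, and compare $D_0$ with $D=B(x,4h)$ by \eqref{chain}.
Since $4h\le R/8$, we obtain
\[
\lambda_D(\varphi_P)\le C\int_{16h}^R\alpha_d(x,r)\,\frac{dr}r .
\]
It remains to bound the left side from below. Steepness gives $\dist(y'-y,P)>h/2$. So
if $z\in B(y,h/8)\subset D$ and $w\in B(y',h/8)$, the vector $u=(w-z)/(4h)$ satisfies
$|u|\le5/16$ and $\dist(u,P)\ge1/16$. Thus $\varphi_P(u)\ge1/16$, and by
\eqref{doubling} and \eqref{theta},
\[
\Lambda_D(\varphi_P)\ge\frac{\mu(B(y,h/8))\,\mu(B(y',h/8))}{16\,(4h)^d\,\mu(D)}
\ge C^{-1}\Theta(D).\qedhere
\]
\end{proof}

\section{Proof of the main theorem - Theorem \ref{main}}\label{proofmain}

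In this section $d\ge1$. We say that $A\subset\R^n$ is \emph{$L$-embeddable}, where
$L\ge1$, if there is a map $f:A\to\R^d$ such that
\[
L^{-1}|x-y|\le|f(x)-f(y)|\le|x-y|\quad\text{for $x,y\in A$.}
\]

\subsection{Perturbing a projection}

The next lemma involves neither the $\alpha$-numbers nor the doubling condition.

\begin{lemma}\label{glue}
Let $F\subset\R^n$ be a bounded Borel set, $\pi$ the orthogonal projection onto a
vector $d$-plane $P$, and $\rho:\R^n\to[0,\infty)$ a bounded $1$-Lipschitz function.
Assume that
\begin{equation}\label{cone}
|x-y|\le\tfrac12\rho(x)\quad\text{for every steep pair $(x,y)$ in $F$.}
\end{equation}
Put $Z=\{x\in F:\rho(x)=0\}$, and let $0<\tau<1$. Then there are at most countably
many disjoint Borel sets $F_i\subset F\sm Z$, and numbers $r_i>0$, such that:
\begin{itemize}
\item[\rm(a)] $\diam F_i\le r_i$, and $\rho\ge20r_i$ on $F_i$;
\item[\rm(b)] $\mu\big(F\sm(Z\cup\bigcup_iF_i)\big)\le\tau\mu(F)$;
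\item[\rm(c)] if $A_i\subset F_i$ is $L$-embeddable for each $i$, then
$Z\cup\bigcup_iA_i$ is $(C_0L/\tau)$-embeddable, where $C_0=C_0(n)\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The pieces.} Let $H>\sup\rho$ be a power of $2$, and translate the usual
half-open dyadic cubes by a vector $u\in[0,H)^n$. Let $Q_1,Q_2,\dots$ be the maximal
translated cubes $Q$ such that $20\diam Q\le\inf_Q\rho$. They partition $\{\rho>0\}$.
Call $q_i$ the center of $Q_i$, $\ell_i$ its side length, and $r_i=\sqrt n\,\ell_i$
its diameter. The parent of $Q_i$ contains a point where $\rho<40r_i$, so
\begin{equation}\label{whitney}
20r_i\le\rho\le42r_i\quad\text{on $Q_i$.}
\end{equation}
We get (a) if we set
\[
F_i=\big\{x\in F\cap Q_i:\ \dist(x,\partial Q_i)\ge\tau\ell_i/(4n)\big\}.
\]

Now pick $u$ uniformly at random, and fix $x\in F\sm Z$. By \eqref{whitney}, the side
length of the cube $Q_i$ that contains $x$ is one of at most two dyadic numbers
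$\ell<H$, which depend only on $\rho(x)$. For each such $\ell$, the position of $x$
in its translated cube of side $\ell$ is uniformly distributed. So $x$ is within
$\tau\ell/(4n)$ of the boundary of that cube with probability at most $\tau/2$. By
Fubini's theorem, we can fix $u$ so that (b) holds.

\smallskip
\emph{Their new positions.} Call two indices $i\ne j$ \emph{neighbors} if there are
$x\in Q_i$ and $y\in Q_j$ such that
\begin{equation}\label{near}
|x-y|\le\tfrac12\max\{\rho(x),\rho(y)\}.
\end{equation}
Since $\rho$ is $1$-Lipschitz, \eqref{near} implies that $\rho(x)$ and $\rho(y)$ are
within a factor $2$ of each other. Then \eqref{whitney} gives
\begin{equation}\label{neighbors}
r_i/5\le r_j\le5r_i\quad\text{and}\quad|x-y|\le42r_i .
\end{equation}
The cubes are disjoint, so each index has at most $K=K(n)$ neighbors.

Choose points $p_1,p_2,\dots$ of $P$ in turn, so that $|p_i-\pi(q_i)|\le r_i$ and
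$|p_i-p_j|\ge r_i/(K+1)$ for all neighbors $j<i$ of $i$. This is possible because $K$
balls of radius $r_i/(K+1)$ in $P$ have less total volume than one ball of radius
$r_i$. With $\kappa=1/(12(K+1))$, we get from \eqref{neighbors} that
\begin{equation}\label{apart}
|p_i-p_j|\ge2\kappa(r_i+r_j)\quad\text{whenever $i$ and $j$ are neighbors.}
\end{equation}

\emph{The map.} Identify $P$ with $\R^d$. For each nonempty $A_i$, take a map
$f_i:A_i\to P$ as in the definition of $L$-embeddability. After a translation we may
assume that it vanishes at some point, and so $|f_i|\le r_i$. Define
\[
f=\pi\ \text{ on $Z$},\qquad f=p_i+\kappa f_i\ \text{ on $A_i$}.
\]
On $A_i$ we have $|f-\pi|\le r_i+r_i/2+\kappa r_i\le2r_i$. Hence $|f-\pi|\le\rho/10$
on the whole domain of $f$. Let $x\ne y$ be two points of this domain.

Suppose first that \eqref{near} fails. Then $(x,y)$ is not steep, by \eqref{cone},
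and $f(x)-f(y)$ differs from $\pi(x-y)$ by at most
$(\rho(x)+\rho(y))/10\le\frac25|x-y|$. So
\[
\tfrac1{10}|x-y|\le|f(x)-f(y)|\le\tfrac75|x-y|.
\]
If \eqref{near} holds, then $\rho(x)$ and $\rho(y)$ are both positive, so $x\in A_i$
and $y\in A_j$ for some $i$ and $j$. When $i=j$,
\[
\kappa L^{-1}|x-y|\le|f(x)-f(y)|\le|x-y|.
\]
When $i\ne j$, they are neighbors, and \eqref{apart} and \eqref{neighbors} give
\[
\tfrac{\kappa}{42}|x-y|\le\kappa(r_i+r_j)\le|f(x)-f(y)|\le|x-y|+12r_i .
\]
The right side is at most $49n^{3/2}\tau^{-1}|x-y|$, because $x\in F_i$ and
$y\notin Q_i$ force $|x-y|\ge\tau r_i/(4n^{3/2})$. Dividing $f$ by
$49n^{3/2}\tau^{-1}$, we obtain (c).
\end{proof}

\subsection{The induction}

Let $\varepsilon$ and $C_0$ be the constants of Lemmas \ref{steep} and \ref{glue}.

\begin{proposition}\label{induction}
Let $0<\tau<1$, $R>0$, and let $m\ge0$ be an integer. Let $F\subset\Sigma$ be a Borel
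set such that $\diam F\le R/32$ and $J(x,R)<m\varepsilon$ for all $x\in F$. Then $F$
contains a $(C_0/\tau)^m$-embeddable Borel set $A$ with $\mu(F\sm A)\le m\tau\mu(F)$.
\end{proposition}

\begin{proof}
We argue by induction on $m$, for all $R$ and $F$ at once. If $m=0$, then $F$ is
empty. Let $m\ge1$ and $F\neq\emptyset$, take $P$ from Lemma \ref{steep}, and define
\[
\rho(x)=\sup\big\{(2|y-y'|-|x-y|)_+:\ (y,y')\text{ is a steep pair in }F\big\},
\]
with $\rho=0$ if there is no steep pair. This function is bounded and $1$-Lipschitz.
It satisfies \eqref{cone}, since a steep pair $(x,y)$ contributes $2|x-y|$ to
$\rho(x)$. Let $Z$, $F_i$ and $r_i$ be given by Lemma \ref{glue}.

Let $x\in F_i$. Since $\rho(x)\ge20r_i$, there is a steep pair $(y,y')$ in $F$ for
which $h=|y-y'|$ satisfies $2h-|x-y|>4r_i$. In particular $|x-y|\le2h$ and
$32r_i\le16h$. By Lemma \ref{steep},
\[
J(x,32r_i)\le J(x,16h)\le J(x,R)-\varepsilon<(m-1)\varepsilon .
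\]
So the induction hypothesis applies to $F_i$, with $32r_i$ in place of $R$. It gives
a $(C_0/\tau)^{m-1}$-embeddable Borel set $A_i\subset F_i$ with
$\mu(F_i\sm A_i)\le(m-1)\tau\mu(F_i)$. By (b) and (c), the set
$A=Z\cup\bigcup_iA_i$ has the required properties.
\end{proof}

\subsection{The large piece and its density}

We can now prove Theorem \ref{main}. By translating, dilating, and multiplying $\mu$
by a constant, we may assume that $B=B(0,1)$ and $\mu(B)=1$. Set
\[
F=\{x\in\Sigma\cap B:\ J(x,2)\le2C_1/\gamma\}.
\]
Then $\mu(B\sm F)\le\gamma/2$, by \eqref{hyp} and Chebyshev's inequality. Since
$\alpha_d\le2$ and $2\log32<7$, we have $J(x,64)\le M=7+2C_1/\gamma$ on $F$.

Apply Proposition \ref{induction} with $R=64$, $m=\lfloor M/\varepsilon\rfloor+1$ and
$\tau=\gamma/(2m)$. We get a $(2C_0m/\gamma)^m$-embeddable Borel set $A\subset F$
with $\mu(F\sm A)\le\gamma/2$, and hence $\mu(B\sm A)\le\gamma$.

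For $x\in F$ and $0<s\le1$, \eqref{chain} gives $\Delta(B(x,s),B)\le CM$. By
\eqref{theta}, this implies
\[
e^{-CM}\le s^{-d}\mu(B(x,s))\le e^{CM},
\]
and \eqref{comparable} follows from \eqref{density}. Both constants are bounded as in
\eqref{explicit}. Theorem \ref{main} is proved. \qed

\section{Proof of the decomposition result - Theorem \ref{decomp}}\label{proofdecomp}

We take for $\Sigma_0(d)$ the Borel set of points $x\in\Sigma$ such that
$\int_0^1\alpha_d(x,r)\frac{dr}r<\infty$. It is contained in $\Sigma_0$. Write
$I_k=[2^{-k-1},2^{-k}]$.

\subsection{The dimension}

Let $x\in\Sigma$ and $0<r\le r'\le4r$. The balls $B(x,r/2)$ and $B(x,r/4)$ are
attached to both $(x,r)$ and $(x,r')$. The number $N(t)=t^d\,\Theta(B(x,t))$ does not
depend on $d$, and \eqref{onestep} gives, for every $d$,
\[
\Big|\log\frac{N(r/2)}{N(r/4)}-d\log2\Big|
\le C\min\{\alpha_d(x,r),\alpha_d(x,r')\}.
\]
Consequently there is $\eta=\eta(n,\CD)\in(0,1)$ such that
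\begin{equation}\label{gap}
\alpha_d(x,r)+\alpha_{d'}(x,r')\ge2\eta\quad\text{when $d\ne d'$.}
\end{equation}
Taking $r=r'$, we see that the sets $\Sigma_0(d)$ are disjoint.

If $x\in\Sigma_0$, we can choose $r_k\in I_k$ and $d_k$ so that
$\alpha_{d_k}(x,r_k)\to0$. By \eqref{gap}, $d_k$ is eventually equal to some $d$, and
$\alpha_{d'}(x,r)\ge\eta$ for all $d'\ne d$ and all small $r$. Since $\alpha_d\le2$,
it follows that $\alpha_d(x,r)\le(2/\eta)\,\alpha(x,r)$ for small $r$. Thus
$x\in\Sigma_0(d)$.

\subsection{The blow-ups}

Fix $x\in\Sigma_0(d)$, where $d\ge0$, and choose $r_k\in I_k$ with
$\alpha_d(x,r_k)\to0$. Let $c_k$, $W_k$ and $V_k$ be associated with $(x,r_k)$ as in
\eqref{test}. By \eqref{chain}, as $t\to0$, $\Theta(B(x,t))$ has a limit in
$(0,\infty)$ and $\Lambda_{B(x,t)}(\varphi)$ has a limit for each $\varphi\in\cL$. By
Lemma \ref{average}, $c_k\int_{V_k}\varphi\,d\Hd$ converges to the latter limit.

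Taking $\varphi=\varphi_0$, we find that $c_k$ tends to some $\theta\in(0,\infty)$.
Now let $V$ be a limit point of the $V_k$, and take
$\varphi=\min\{\varphi_0,\dist(\cdot,V)\}$. The limit is then $0$, so there is no
other limit point, and $V_k\to V$. Moreover, for each $a\in(0,1/2)$, averaging over
$B(x,ar_k)$ in \eqref{beta} and using \eqref{doubling}, we get
\[
\dist(x,W_k)\le ar_k+C(a)\,r_k\,\alpha_d(x,r_k).
\]
Hence $\dist(x,W_k)=o(r_k)$.

Let $\psi$ be a $1$-Lipschitz function that vanishes outside some ball $B(0,R)$. For
small $t$, choose $k$ so that $Rt\le r_k\le4Rt$. By \eqref{test},
\[
\Big|t^{-d}\int\psi\Big(\frac{w-x}t\Big)d\mu(w)-c_k\int_{(W_k-x)/t}\psi\,d\Hd\Big|
\le t^{-d-1}r_k\,\mu(B(x,r_k))\,\alpha_d(x,r_k).
\]
As $t\to0$, the right side tends to $0$, because $r_k^{-d}\mu(B(x,r_k))$ is bounded
by \eqref{theta}. Also $(W_k-x)/t\to V$. So the measures
$X\mapsto t^{-d}\mu(x+tX)$ tend weakly to $\theta\Hd|_V$. The limit does not charge
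the unit sphere, and therefore $t^{-d}\mu(B(x,t))\to\theta$ and
$\mu_{x,t}\to\Hd|_V$. This also identifies the tangent measures.

Suppose that $y_j\in\Sigma\sm\{x\}$, that $t_j=|y_j-x|\to0$, and that
$(y_j-x)/t_j\to v$. For each $a>0$, \eqref{doubling} shows that
$\liminf_j\mu_{x,t_j}(B(v,a))>0$. So $v$ lies in the support $V$ of the limit
measure. This completes the proof of Parts 2 and 3.

When $d=0$, we have found that $\mu(\{x\})=\theta>0$; and $x$ is isolated in
$\Sigma$, because $V=\{0\}$ contains no unit vector. Conversely, if $x$ is an atom,
then $\mu_{x,t}$ tends to the Dirac mass at $0$, and $x$ is isolated for the same
reason. Then $\alpha_0(x,r)=0$ for small $r$, and $x\in\Sigma_0(0)$. Part 1 follows.

\subsection{Rectifiability}

Let $E$ be one of the sets of Part 4. By \eqref{density}, $\mu$ and $\Hd$ are
comparable on $E$, so $\Hd|_E$ is locally finite. Cover $E$ by countably many Borel
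subsets of diameter at most $1/32$, on each of which $J(\cdot,1)$ is bounded. Apply
Proposition \ref{induction} to each of them, with a sequence of values of $\tau$
tending to $0$. This covers almost all of $E$ by countably many bi-Lipschitz images
of subsets of $\R^d$, so $E$ is rectifiable.

We finish with two classical facts. A rectifiable set $E$ of locally finite measure
satisfies $r^{-d}\Hd(E\cap B(x,r))\to1$ at $\Hd$-almost every $x\in E$
\cite[Theorem 17.6]{Mattila}. Also, if $\mu|_E$ is absolutely continuous with respect
to $\Hd|_E$, its Radon--Nikodym derivative is almost everywhere the limit of
$\mu(B(x,r))/\Hd(E\cap B(x,r))$ \cite[Theorem 2.12 and Corollary 2.14]{Mattila}.
Together they give $\mu=\theta_d\Hd$ on $E$, and Theorem \ref{decomp} is proved. \qed

\end{document}
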